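\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\newtheorem*{questions}{Questions}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ex}{Ex}

\begin{document}
\title[On real algebraic cellular automata]{On real algebraic cellular automata over arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

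\begin{abstract}
We establish a real Ax--Grothendieck theorem for cellular automata which holds over every group, sofic or not. The alphabet is a connected nonsingular real algebraic set and the local defining map is regular. We prove that an injective automaton whose differential is generically injective is surjective, and that its inverse is a continuous cellular automaton. The condition on the differential is necessary for reversibility, and it is automatic for quadratic automata. When $\R$ is replaced by an $\aleph_1$-saturated real closed field, injectivity alone suffices.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the implication ``injective $\Rightarrow$ surjective'' for cellular automata whose alphabets are real algebraic sets. No assumption will be made on the underlying group.

We begin with some definitions. Let $G$ be a group and let $A$ be a set. The group $G$ acts on the set $A^G$ of \emph{configurations} by $gx(h)=x(g^{-1}h)$. A map $\tau\colon A^G\to A^G$ is a \emph{cellular automaton} if
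\[
\tau(x)(g)=\mu((g^{-1}x)|_M)\qquad(x\in A^G,\ g\in G)
\]
for some finite set $M\subset G$, the \emph{memory set}, and some map $\mu\colon A^M\to A$, the \emph{local defining map}. It is \emph{reversible} if it has an inverse which is a cellular automaton. It is \emph{uniformly injective} if there is a finite set $N\subset G$ such that
\begin{equation}\label{e:uniform}
\tau(x)|_N=\tau(x')|_N\ \Longrightarrow\ x(1_G)=x'(1_G).
\end{equation}
We always take $1_G\in M$ and $1_G\in N$. For a finite set $F\subset G$, we write $\tau_F\colon A^{FM}\to A^F$ for the map induced by $\tau$. One calls $\tau$ \emph{algebraic} when $A$ is an affine algebraic set and $\mu$ is regular. Over a real closed field, we allow the components of a regular map to be quotients of polynomials with nowhere vanishing denominators. Polynomial maps are a special case.

Over an uncountable algebraically closed field, injective algebraic cellular automata are surjective when $G$ is residually finite. This was proved by Gromov \cite{gromov} and by Ceccherini-Silberstein and Coornaert \cite{cc}; see also \cite{ccp}. Phung \cite{phung-df,phung-lef} extended the result to \emph{surjunctive} groups, that is, to groups over which injective cellular automata with finite alphabet are surjective. Sofic groups have this property \cite{gromov,weiss}, but it is now known that some groups do not \cite{openai}.

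For the trivial group, the real analogue is classical. Injective regular self-maps were shown to be surjective by Bia{\l}ynicki-Birula and Rosenlicht \cite{bbr} for $\R^d$, by Borel \cite{borel} for nonsingular real algebraic sets, and by Kurdyka \cite{kurdyka} in general (see also \cite{parusinski}). The problem of extending this to cellular automata is raised in \cite[p.~129]{gromov} and, for $G=\Z$, in \cite[Question (Q2)]{cc}. The method of \cite{cc} does not apply, since the image of a real algebraic cellular automaton may fail to be closed in the prodiscrete topology \cite[Section 5]{cc}.

Suppose that $A$ is a nonsingular real algebraic set. An algebraic cellular automaton $\tau$ then has a differential
\[
d\tau_x\colon\prod_{g\in G}T_{x(g)}A\longrightarrow\prod_{g\in G}T_{\tau(x)(g)}A
\]
at each configuration $x$. We say that $\tau$ is \emph{generically immersive} if there is a finite set $N\subset G$ such that, for all $x$ in some nonempty open subset of $A^{NM}$ and all tangent vectors $v$ at $x$,
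\begin{equation}\label{e:immersive}
(d\tau_N)_x(v)=0\ \Longrightarrow\ v(1_G)=0.
\end{equation}
When $G$ is countable, this amounts to the injectivity of $d\tau_x$ at one generic configuration (Lemma \ref{l:immersive}). Our main result is the following.

\begin{theorem}\label{t:main}
Let $G$ be a group, $A$ a connected nonsingular real algebraic set, and $\tau\colon A^G\to A^G$ an algebraic cellular automaton. Then the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\tau$ is injective and generically immersive;
\item $\tau$ is uniformly injective;
\item $\tau$ is bijective and reversible.
\end{enumerate}
When these conditions hold, the local defining map of $\tau^{-1}$ is continuous and semialgebraic.
\end{theorem}

Connectedness refers to the Euclidean topology. It cannot be dropped, because finite alphabets are nonsingular algebraic sets. From Theorem \ref{t:main} we deduce:

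\begin{corollary}\label{c:quadratic}
Let $G$, $A$, and $\tau$ be as above, with $\tau$ injective. Then $\tau$ is surjective and reversible in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $d\tau_x$ is injective for every $x\in A^G$;
\item $A=\R^d$ and the local defining map is polynomial of degree at most $2$.
\end{enumerate}
\end{corollary}

An algebraically closed field is uncountable if and only if it is $\aleph_1$-saturated. The real counterparts of the fields considered in \cite{cc} are therefore the $\aleph_1$-saturated real closed fields, such as the nonprincipal ultrapowers of $\R$ over a countable index set. Over these fields no condition on the differential is needed.

\begin{theorem}\label{t:saturated}
Let $G$ be a group, $K$ an $\aleph_1$-saturated real closed field, and $A$ a semialgebraically connected nonsingular affine algebraic set over $K$. Then every injective algebraic cellular automaton $\tau\colon A^G\to A^G$ is surjective and reversible.
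\end{theorem}

We do not settle Question (Q2) of \cite{cc} in full. Theorem \ref{t:main} shows that a counterexample with connected nonsingular alphabet, over any countable group, must have a non-injective differential at almost every configuration.

Two classical ideas enter the proof. The first is Kaplansky's trace argument for group algebras in characteristic $0$ \cite{kaplansky}. We apply it to the differential of $\tau$ at a random configuration, and this leads to a form of invariance of domain. The second is due to Borel \cite{borel}: the subvarieties missed by the iterates of an injective regular map carry more and more independent cycles modulo $2$. Borel concludes by the finiteness of the Betti numbers. Here the homology is infinite-dimensional, and $\F_2[G]$ need not be directly finite. We show that the number of $G$-orbits of missed subvarieties of minimal codimension $k$ is nevertheless at most the $k$-th Betti number of the alphabet.

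The paper is organized as follows. Sections \ref{s:real} and \ref{s:ca} contain preliminaries on real algebraic sets and on cellular automata. The trace argument is given in Section \ref{s:trace} and invariance of domain in Section \ref{s:domain}. In Section \ref{s:uniform}, we rule out missed hypersurfaces and deduce uniform injectivity. Section \ref{s:coalgebras} is devoted to an estimate for endomorphisms of infinite tensor products of coalgebras. It is used in Section \ref{s:surjectivity} to complete the proofs of the results stated above.

\section{Basic real algebraic geometry}\label{s:real}

Our reference for this section is \cite{bcr}. Topological terms refer to the Euclidean topology unless otherwise stated. Homology and cohomology have coefficients in $\F_2$, and $b_k(A)=\dim H_k(A)$.

\subsection{Generic points}
A nonsingular algebraic set $A\subset\R^m$ of dimension $d$ is the zero set of finitely many polynomials with the following property:
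\begin{enumerate}
\item[(NS)] near each of its points, $A$ coincides with the zero set of $m-d$ of these polynomials whose differentials are linearly independent.
\end{enumerate}
This is all that we shall use of nonsingularity. Suppose that $A$ is connected. For every finite set $F$, the product $A^F$ is then a connected analytic manifold, and hence an irreducible algebraic set. A regular map on $A^F$ has maximal rank outside a subset of positive codimension.

Let $R_0\subset\R$ be a countable real closed subfield over which $A$ is defined. A point $p\in A^F$ is \emph{generic} over $R_0$ if $R_0(p)$ has transcendence degree $d|F|$ over $R_0$. Equivalently, $p$ lies in no semialgebraic subset of positive codimension defined over $R_0$. The following facts are consequences of cell decomposition and of the semialgebraic Sard theorem.
\begin{enumerate}[(G1)]
\item A semialgebraic subset of $A^F$ which is defined over $R_0$ is a neighborhood of each generic point that it contains.
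\item Let $f\colon A^E\to A^F$ be a regular map defined over $R_0$ and let $p\in A^F$ be generic. Then $p$ is a regular value of $f$. If $S\subset A^E$ is semialgebraic, defined over $R_0$, and of codimension at least $r$, then $S\cap f^{-1}(p)$ has codimension at least $r$ in the manifold $f^{-1}(p)$.
\end{enumerate}
Recall also that a semialgebraic set has the same dimension as its Zariski closure. If it is defined over $R_0$, then so are the irreducible components of this closure.

\subsection{Constructible sets}
A set is \emph{constructible} if it is a finite Boolean combination of real algebraic sets. The next lemma rests on the parity argument of \cite{bbr}.

\begin{lemma}\label{l:parity}
The image of a real algebraic set under an injective regular map is constructible.
\end{lemma}

\begin{proof}
Let $f$ be regular and injective on $V$. We argue by induction on $\dim V$ and may assume that $V$ is irreducible. The Zariski closure $W$ of $f(V)$ is irreducible of dimension $\dim V$. Extend $f$ to a conjugation-invariant Zariski open subset of the complexification of $V$ containing $V$. This extension is generically finite. Hence there are an integer $e$ and a nonempty Zariski open set $W_0\subset W$ such that every point of $W_0$ has exactly $e$ complex preimages. The number of real preimages of such a point is congruent to $e$ modulo $2$. Since $f$ is injective and $f(V)$ meets $W_0$, the integer $e$ is odd. Thus $W_0\subset f(V)$. It remains to apply the induction hypothesis to $V\setminus f^{-1}(W_0)$.
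\end{proof}

For an irreducible real algebraic set $W$, let $W^*$ denote the closed subset of points at which the local dimension of $W$ equals $\dim W$. We have $\dim(W\setminus W^*)<\dim W$.

\begin{lemma}\label{l:closed}
Let $Z$ be a closed constructible set and let $W$ be an irreducible real algebraic set. If $\dim(Z\cap W)=\dim W$, then $W^*\subset Z$.
\end{lemma}

\begin{proof}
The constructible set $Z\cap W$ is Zariski dense in $W$, so its complement in $W$ has smaller dimension. Its closure therefore contains $W^*$.
\end{proof}

\subsection{Fundamental classes}
We shall use two consequences of Poincar\'e duality. The second one also uses the fact that real algebraic sets are cycles modulo $2$ (see \cite{bh} and \cite[Chapter 11]{bcr}).
\begin{enumerate}[(H1)]
\item If $V\subset A^F$ is open and semialgebraic and $S$ is a closed semialgebraic subset of $V$ of codimension greater than $r$, then $H_i(V,V\setminus S)=0$ for $i\le r$.
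\item If $W\subset A^F$ is an irreducible algebraic subset of codimension $k$, there is a unique class
\[
\theta_W\in H^k(A^F,A^F\setminus W^*)
\]
with the following property. It takes the value $1$ on every small $k$-disc transverse to $W$ at a point near which $W$ is a submanifold of codimension $k$.
\end{enumerate}
For $E\supset F$, the set $W_E=W\times A^{E\setminus F}$ is irreducible and satisfies $(W_E)^*=W^*\times A^{E\setminus F}$. By uniqueness, $\theta_{W_E}$ is the pull-back of $\theta_W$.

\section{Cellular automata}\label{s:ca}

\subsection{Uniform injectivity}
Given a cellular automaton $\tau$ and a finite set $F\subset G$, we put
\[
Y_F=\tau_F(A^{FM})=\{\tau(x)|_F:x\in A^G\}.
\]
If $\tau$ satisfies \eqref{e:uniform}, there is a unique map $\sigma\colon Y_N\to A$ such that $\sigma(\tau(x)|_N)=x(1_G)$ for all $x$. The following observation holds for an arbitrary alphabet.

\begin{lemma}\label{l:finite-type}
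Suppose that $\tau$ satisfies \eqref{e:uniform}, and let $\Omega\supset MN$ be finite. A configuration $y$ belongs to $\tau(A^G)$ if and only if $(g^{-1}y)|_\Omega\in Y_\Omega$ for all $g\in G$. Its preimage is then given by $x(g)=\sigma((g^{-1}y)|_N)$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, define $x$ by the above formula. For each $g$, there is a configuration $x'$ such that $\tau(x')=y$ on $gMN$. Then $x=x'$ on $gM$, whence $\tau(x)(g)=y(g)$.
\end{proof}

\subsection{Generic configurations}
Let $H$ be the subgroup generated by $M$. Then $\tau$ is the product, over the left cosets of $H$, of copies of the cellular automaton over $H$ with the same local defining map. Each of the properties of $\tau$ occurring in the Introduction is equivalent to the same property for this restricted automaton; in \eqref{e:uniform} and \eqref{e:immersive}, one replaces $N$ by $N\cap H$. We may therefore assume that $G$ is countable.

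From now on, unless otherwise stated, $G$ is countable, $A\subset\R^m$ is a connected nonsingular algebraic set of dimension $d\ge1$, and $\tau\colon A^G\to A^G$ is an algebraic cellular automaton. We fix a countable real closed field $R_0\subset\R$ over which $A$ and $\mu$ are defined. A configuration is \emph{generic} if its restrictions to finite sets are generic over $R_0$. Fix a probability measure $\nu$ on $A$ with a smooth positive density. Then $\nu^G$-almost every configuration is generic.

\begin{lemma}\label{l:immersive}
The following holds.
\begin{enumerate}[\rm (i)]
\item If \eqref{e:immersive} holds on a nonempty open set, then it holds wherever $\tau_N$ has maximal rank, and $d\tau_c$ is injective for every generic configuration $c$.
\item If $d\tau_c$ is injective for some generic configuration $c$, then $\tau$ is generically immersive.
\item If $\tau$ is uniformly injective, then it is generically immersive.
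\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition \eqref{e:immersive} says that $\tau_N$ and the map $x\mapsto(\tau_N(x),x(1_G))$ have the same rank at $x$. If this is so on an open set, the two maps have the same maximal rank, and the first assertion follows. For the second, apply it to all translates of $c$.

(ii) Exhaust $G$ by an increasing sequence of finite sets $N_i$. The kernels of the maps $(d\tau_{N_i})_c$ form a projective sequence of finite-dimensional vector spaces, with limit $\ker d\tau_c=0$. Their images in $T_{c(1_G)}A$ stabilize. By the Mittag-Leffler property, the stable image is the image of the limit. Hence \eqref{e:immersive} holds at $c$ for some $N_i$, and it holds on an open set by (G1).

(iii) Near a point of maximal rank, the fibers of $\tau_N$ are submanifolds tangent to $\ker d\tau_N$. By \eqref{e:uniform}, the map $x\mapsto x(1_G)$ is constant on each of them.
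\end{proof}

\begin{example}
Let $\varphi(t)=1/(1+t^2)$ and define $\tau\colon\R^\Z\to\R^\Z$ by
\[
\tau(x)(n)=x(n)+\varphi(x(n+1)).
\]
Since $\varphi$ is bounded and $\sup|\varphi'|<1$, the contraction principle in $y+\ell^\infty(\Z)$ shows that every configuration $y$ has exactly one preimage. On the other hand, $d\tau_x$ has a one-dimensional kernel whenever no coordinate of $x$ vanishes. Thus $\tau$ is injective without being generically immersive, and it is not reversible.
\end{example}

\subsection{Finite modifications}\label{ss:modifications}
For $b\in A^G$, let $X_b$ be the set of configurations which agree with $b$ outside a finite set. Extending patterns by $b$, we regard each $A^F$ as a subset of $X_b$. The homology of a subset of $X_b$, or of a pair of subsets, is defined as the direct limit over $F$ of the singular homology of the intersections with $A^F$. The usual long exact sequences hold, and $\tau\colon X_b\to X_{\tau(b)}$ induces maps in homology.

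\section{The differential at a generic configuration}\label{s:trace}

In this section, $\tau$ is generically immersive and $N$ is as in \eqref{e:immersive}.

\begin{proposition}\label{p:submersion}
If $c$ is a generic configuration, then $\tau_F$ is a submersion at $c|_{FM}$ for every finite set $F\subset G$.
\end{proposition}

\begin{proof}
Choose a Borel trivialization of the tangent bundle of $A$. Then $d\tau_x$ is a $G\times G$ matrix of $d\times d$ blocks, and its $(g,h)$-block vanishes unless $h\in gM$. Divide each row of blocks by $1$ plus the sum of the norms of its blocks. We obtain an operator $J(x)$ on $\ell^2(G,\R^d)$ of norm at most $|M|$. It depends measurably on $x$ and satisfies
\begin{equation}\label{e:equivariance}
J(gx)_{gh,gh'}=J(x)_{h,h'}.
\end{equation}
By Lemma \ref{l:immersive}.(i), $J(x)$ is injective for almost every $x$.

Let $J(x)=V(x)|J(x)|$ be the polar decomposition. The operator $V(x)$ is the strong limit of $J(x)(J(x)^*J(x)+\varepsilon)^{-1/2}$ as $\varepsilon\to0$. It is therefore measurable in $x$ and satisfies the analogue of \eqref{e:equivariance}. Almost everywhere, $V(x)$ is an isometry, and $\Pi(x)=V(x)V(x)^*$ is the orthogonal projection onto the closure of the range of $J(x)$. Using Hilbert--Schmidt norms and the shift-invariance of $\nu^G$, we get
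\begin{align*}
d&=\int\sum_{h\in G}\|V(x)_{h,1_G}\|^2\,d\nu^G(x)\\
&=\int\sum_{h\in G}\|V(x)_{1_G,h^{-1}}\|^2\,d\nu^G(x)
=\int\Tr\Pi(x)_{1_G,1_G}\,d\nu^G(x).
\end{align*}
As $\Pi(x)$ is an orthogonal projection, it follows that it fixes the vectors supported at $1_G$ for almost every $x$. By equivariance, $\Pi(x)=\Id$ almost everywhere.

Thus $J(x)$ has dense range for almost every $x$. For such $x$, any finitely many rows of $d\tau_x$ are linearly independent. Hence the maximal rank of $\tau_F$ is $d|F|$, and this rank is attained at every generic point.
\end{proof}

\begin{corollary}\label{c:generic}
The following holds.
\begin{enumerate}[\rm (i)]
\item The image under $\tau$ of a generic configuration is generic.
\item All iterates $\tau^n$ are generically immersive.
\item There is a nonzero polynomial function $q$ on $A^N$, defined over $R_0$, with the following property. Each of the $m$ coordinates $t$ of $x(1_G)$ satisfies, for all $x\in A^G$, an equation
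\begin{equation}\label{e:algebraic}
q(u)t^e+q_1(u)t^{e-1}+\dots+q_e(u)=0,\qquad u=\tau(x)|_N,
\end{equation}
where $e\ge1$ and the $q_i$ are polynomials over $R_0$ independent of $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $c$ be generic. If $\tau(c)|_F$ belonged to a set of positive codimension defined over $R_0$, the preimage of this set would be a neighborhood of $c|_{FM}$ by (G1). This contradicts Proposition \ref{p:submersion} and proves (i). Assertion (ii) follows from (i), the chain rule, and Lemma \ref{l:immersive}.

The map $x\mapsto(\tau_N(x),x(1_G))$ has maximal rank $d|N|$, so its image has dimension $d|N|$. By (i), the coordinates of $c(1_G)$ are therefore algebraic over $R_0(\tau(c)|_N)$. Clearing denominators, we obtain equations \eqref{e:algebraic} at $x=c$, with a common leading coefficient $q$. These equations hold identically because $c$ is generic.
\end{proof}

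\section{Invariance of domain}\label{s:domain}

In this section and the next, $\tau$ is injective and generically immersive, $N$ is as in \eqref{e:immersive}, and $c$ is a generic configuration. For a finite set $F\subset G$, put
\[
P_F=\{x\in A^G: x=c\text{ outside }FN^{-1},\ \tau(x)=\tau(c)\text{ outside }F\}.
\]
This is an algebraic subset of $A^{FN^{-1}}$. The sets $P_F$ increase with $F$, and their union is $X_c$. The map $\tau$ sends $P_F$ injectively into $A^F\subset X_{\tau(c)}$. We write
\[
U_F=\tau(P_F)\qquad\text{and}\qquad Z_F=A^F\setminus U_F.
\]

\begin{proposition}\label{p:domain}
The following holds.
\begin{enumerate}[\rm (i)]
\item $P_F$ is a smooth manifold of dimension $d|F|$, the set $U_F$ is open in $A^F$, and $\tau\colon P_F\to U_F$ is a homeomorphism.
\item $Z_F$ is closed, constructible, and of positive codimension.
\item If $F\subset E$, then $Z_E\cap A^F=Z_F$.
\end{enumerate}
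\end{proposition}

\begin{proof}
(i) Put $\Delta=FN^{-1}$, $E=\Delta M^{-1}MN$, and $\Theta=\Delta M^{-1}M\setminus\Delta$. Note that $gN\subset E\setminus F$ for all $g\in\Theta$. Consider the fiber
\[
L=\{x\in A^{EM}:\tau_E(x)=\tau(c)\text{ on }E\setminus F\}.
\]
Since $\tau(c)$ is generic, (G2) shows that $L$ is a smooth manifold of pure dimension.

Let $g\in\Theta$. The tangent vectors of $L$ are annihilated by $d\tau_{gN}$. By Lemma \ref{l:immersive}.(i) and (G2), the translate of \eqref{e:immersive} by $g$ holds on a dense subset of $L$. Hence $x\mapsto x(g)$ is locally constant on $L$. It follows that
\[
L'=\{x\in L:x=c\text{ on }\Theta\}
\]
is open and closed in $L$.

The equations defining $L$ are indexed by $h\in E\setminus F$. Those with $h\in\Delta M^{-1}$ involve only coordinates in $\Delta\cup\Theta$. Once we set $x=c$ on $\Theta$, they become the equations of $P_F$. The other equations involve no coordinate in $\Delta$. Therefore
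\[
L'=P_F\times Q,
\]
where $Q$ is a set of patterns on $EM\setminus(\Delta\cup\Theta)$ containing the restriction of $c$. Each factor is the image of a smooth retraction of $L'$ and hence a submanifold \cite[Theorem 5.13]{bj}. Since $L'$ has pure dimension, so does $P_F$.

By Proposition \ref{p:submersion}, $\tau_E$ is a submersion at $c$. Hence so is the map $L'\to A^F$ induced by $\tau_F$. This map factors through $P_F$, because $FM\subset\Delta\cup\Theta$. Thus $\dim P_F\ge d|F|$. As $\tau\colon P_F\to A^F$ is injective and continuous, Brouwer's theorem on invariance of domain gives (i).

(ii) The set $U_F$ is constructible by Lemma \ref{l:parity}. It is nonempty and open, hence Zariski dense in $A^F$. Its complement therefore has positive codimension.

(iii) Let $y\in U_E\cap A^F$. By (ii), $y$ is a limit of points of $U_F$. Since $\tau\colon P_E\to U_E$ is a homeomorphism and $P_F$ is closed in $P_E$, we have $y\in U_F$. The reverse inclusion is clear.
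\end{proof}

\begin{corollary}\label{c:open}
Each set $Y_F$ is open in $A^F$. If $\tau$ satisfies \eqref{e:uniform}, then $\sigma\colon Y_N\to A$ is continuous and semialgebraic.
\end{corollary}

\begin{proof}
Every finite pattern extends to an element of $X_c$. Thus $Y_F$ is the union of the projections of the open sets $U_E$, for $E\supset F$. Near any point of $Y_N$, the map $\sigma$ is the composite of a continuous local section of some projection $U_E\to Y_N$ with the continuous map $y\mapsto\tau^{-1}(y)(1_G)$. Its graph is the image of a regular map, so it is semialgebraic.
\end{proof}

\section{Gaps and uniform injectivity}\label{s:uniform}

\subsection{Gaps}
We call \emph{gap} of $\tau$ an irreducible algebraic subset $W\subset A^F$, defined over $R_0$, such that $W^*\cap Y_F=\varnothing$. Here $F\subset G$ is finite, and we say that $W$ is \emph{supported} in $F$. We identify $W$ with the sets $W_E$ for $E\supset F$, and we also regard $W$ and $W^*$ as cylinders in $A^G$. The condition then reads $W^*\cap\tau(A^G)=\varnothing$. Each gap has a well-defined positive codimension, and $G$ acts on the set of gaps. Every gap of $\tau^n$ is a gap of $\tau^{n+1}$.

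\begin{lemma}\label{l:gap}
Let $W\subset A^F$ be irreducible and defined over $R_0$. If $W$ is not a gap, then $\dim(W_E\cap Z_E)<\dim W_E$ for some $E\supset F$, and $\dim(W\setminus Y_F)<\dim W$.
\end{lemma}

\begin{proof}
Since $W^*$ meets $Y_F$, the set $(W_E)^*$ meets $U_E$ for some $E\supset F$. The first inequality then follows from Lemma \ref{l:closed} and Proposition \ref{p:domain}.(ii). It implies the second, as $(W\setminus Y_F)\times A^{E\setminus F}\subset W_E\cap Z_E$.
\end{proof}

Let $\cS$ be a union of finitely many $G$-orbits of gaps of codimension $k$, and let $b\in\tau(A^G)$. We define a linear form
\[
I_\cS\colon H_k(X_b,X_b\cap\tau(A^G))\to\F_2,\qquad I_\cS(\alpha)=\sum_{W\in\cS}\theta_W(\alpha).
\]
The sum is finite. Indeed, $\alpha$ comes from some $A^F$, and all but finitely many members of $\cS$ are supported outside $F$ and contribute $0$. Note that $I_\cS$ is the sum of the forms associated with the orbits contained in $\cS$.

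\subsection{Walls}
A gap of codimension $1$ will be called a \emph{wall}.

\begin{lemma}\label{l:walls}
Outside a semialgebraic subset of $A^F$ of codimension at least $2$, the set $Z_F$ is covered by finitely many sets $W^*$, where $W$ is a wall of $\tau$.
\end{lemma}

\begin{proof}
Let $y\in A^F\subset X_{\tau(c)}$ and suppose that $q((g^{-1}y)|_N)\ne0$ for all $g\in FN^{-1}$. Approximate $y$ by points of $U_F$. By \eqref{e:algebraic}, their preimages in $P_F$ remain bounded, and so $y\in U_F$. Thus $Z_F$ is covered by the irreducible components $W$ of finitely many translates of the zero set of $q$. We examine each such $W$.

If $W$ has codimension at least $2$, then so does $W\cap A^F$ in $A^F$, by (G2) and the genericity of $\tau(c)$. If $W$ is a wall, the same argument applies to $W\setminus W^*$.

Suppose finally that $W$ has codimension $1$ and is not a wall. By Lemma \ref{l:gap}, there is a finite set $E\supset F$ such that $W_E\cap Z_E$ has codimension at least $2$ in $A^E$. Let $R_1$ be the real closure in $\R$ of the field generated over $R_0$ by the coordinates of the points $\tau(c)(h)$, $h\notin E$. For $g\notin EN^{-1}$, the coordinates of $c(g)$ belong to $R_1$, by \eqref{e:algebraic}. Hence $P_E$ and $Z_E$ are defined over $R_1$. On the other hand, $\tau(c)|_{E\setminus F}$ is generic over $R_1$. By (G2) and Proposition \ref{p:domain}.(iii), the set $W\cap Z_F$ has codimension at least $2$ in $A^F$.
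\end{proof}

\begin{lemma}\label{l:wall-bound}
The walls of $\tau$ form at most $b_1(A)$ orbits.
\end{lemma}

\begin{proof}
Put $b=\tau(c)$, and let $\cS$ be a union of finitely many orbits of walls. Since $A$ is connected, we have $H_1(X_b)=\bigoplus_{g\in G}H_1(A)$, and the value of $\theta_W$ on a loop in one factor does not depend on the other coordinates. As $\cS$ is invariant, $I_\cS$ induces the same linear form on every summand $H_1(A)$. If there were more than $b_1(A)$ orbits, we could therefore find a nonempty $\cS$ such that $I_\cS$ vanishes on all loops in $X_b$.

Take $W\in\cS$, supported in $F$. Only finitely many other members of $\cS$ depend on a coordinate in $F$. By (G2), each of them meets $W\cap A^F$ in codimension at least $2$ in $A^F$. Since $U_F$ is dense, there is a short arc in $A^F$, with endpoints in $U_F$, which crosses $W$ once transversally and avoids these other members. The form $I_\cS$ takes the value $1$ on this arc.

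The preimages of the two endpoints are joined by a path in $X_c$, because $A$ is connected. The image of this path lies in $\tau(A^G)$, so $I_\cS$ vanishes on it. Together, the arc and the path form a loop on which $I_\cS$ equals $1$, a contradiction.
\end{proof}

\begin{proposition}\label{p:no-walls}
The automaton $\tau$ has no walls. Consequently, every $Z_F$ has codimension at least $2$ in $A^F$.
\end{proposition}

\begin{proof}
Suppose that $W\subset A^F$ is a wall of $\tau$, and let $n\ge1$. By Corollary \ref{c:generic}, all of the above applies to $\tau^n$ with the generic configuration $\tau(c)$, and to $\tau^{n+1}$ with the generic configuration $c$.

Let $P'_E$ be the manifold of Proposition \ref{p:domain} associated with $\tau^n$ and $\tau(c)$. If $E$ is large enough, its equations do not involve the coordinates in $F$, so that $P'_E=A^F\times B$ for some set $B$. The set
\[
S=\tau^n(W^*\times B)\subset A^E
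\]
has codimension $1$. It is contained in the image of $\tau^n$. It is disjoint from the image of $\tau^{n+1}$, since $\tau^n$ is injective and $W^*$ is disjoint from the image of $\tau$. By Lemma \ref{l:walls}, applied to $\tau^{n+1}$, there is a wall $W'$ of $\tau^{n+1}$ such that $(W')^*$ meets $S$. Then $W'$ is not a wall of $\tau^n$.

By induction, $\tau^n$ has at least $n$ orbits of walls. This contradicts Lemma \ref{l:wall-bound} for $n>b_1(A)$. The last assertion follows from Lemma \ref{l:walls}.
\end{proof}

\begin{corollary}\label{c:uniform}
The automaton $\tau$ satisfies \eqref{e:uniform}.
\end{corollary}

\begin{proof}
Suppose that $\tau(x)|_N=\tau(x')|_N$. After changing $x$ and $x'$ outside $NM$, we may assume that they both lie in $P_F$ for some $F\supset N$. The map $s\colon U_F\to A$ defined by $s(y)=\tau^{-1}(y)(1_G)$ is continuous.

For $u$ in a dense subset of $A^N$, we have $q(u)\ne0$, and $Z_F$ meets $\{u\}\times A^{F\setminus N}$ in codimension at least $2$. The set $\{y\in U_F:y|_N=u\}$ is then connected. By \eqref{e:algebraic}, $s$ takes only finitely many values on it, so $s$ is constant there.

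Now replace the common restriction of $\tau(x)$ and $\tau(x')$ to $N$ by such a pattern $u$, chosen close to it. We obtain two points of the open set $U_F$ at which $s$ takes the same value. Passing to the limit gives $x(1_G)=x'(1_G)$.
\end{proof}

\section{Infinite tensor products of coalgebras}\label{s:coalgebras}

For $a\in A$, we also denote by $a$ the constant configuration with value $a$. The group $G$ acts on $X_a$. By the K\"unneth formula,
\[
C=H_*(X_a)=\varinjlim_F\ \bigotimes_{g\in F}H_*(A).
\]
This is a connected graded cocommutative coalgebra over $\F_2$ with an action of $G$, and it does not depend on $a$. For an $\F_2[G]$-module $L$, let $L_G$ denote its largest quotient on which $G$ acts trivially. The functor $L\mapsto L_G$ is right exact.

\begin{proposition}\label{p:coalgebra}
Let $k\ge2$, and let $f\colon C\to C$ be a $G$-equivariant morphism of graded coalgebras. Suppose that $f$ is bijective in degrees at most $k-2$ and surjective in degree $k-1$. Then
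\[
(\ker f_{k-1})_G=0\qquad\text{and}\qquad\dim(\coker f_k)_G\le b_k(A).
\]
\end{proposition}

The module $C_k$ is usually not finitely generated, since it contains products of classes located at distant sites. We therefore pass to two functors which turn tensor products into direct sums.

Let $D$ be a connected graded cocommutative coalgebra over $\F_2$. Denote by $D_+$ its part of positive degree and by $\delta\colon D_+\to D_+\otimes D_+$ its reduced coproduct. Let $S_k(D)$ be the space of symmetric tensors $z\in(D_+\otimes D_+)_k$ such that $(\delta\otimes\Id)z=(\Id\otimes\delta)z$. It contains $\delta(D_k)$. We put
\[
\Prim_k(D)=\ker(\delta|_{D_k})\qquad\text{and}\qquad\Ex_k(D)=S_k(D)/\delta(D_k).
\]

\begin{lemma}\label{l:free}
The $\F_2[G]$-modules $\Prim_k(C)$ and $\Ex_k(C)$ are free of finite rank. The rank of $\Prim_k(C)$ is at most $b_k(A)$.
\end{lemma}

\begin{proof}
Suppose that $D$ is finite-dimensional, and let $B$ be the dual commutative algebra. Then $\Prim_k(D)$ is dual to the degree $k$ part of $B_+/B_+^2$. Hence $\Prim_k$ takes tensor products to direct sums.

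The elements of $S_k(D)$ are the normalized symmetric $2$-cocycles of degree $k$ on $B$ with values in $\F_2$, and $\delta(D_k)$ consists of the coboundaries. Thus $\Ex_k(D)$ classifies the graded commutative square-zero extensions of $B$ by $\F_2$ placed in degree $k$ (cf.\ \cite{harrison}). An extension of $B\otimes B'$ which splits over $B$ and over $B'$ is split, because the tensor product is the coproduct of commutative algebras. Moreover, extensions of $B$ and of $B'$ can be pulled back along the two projections of $B\otimes B'$. Therefore $\Ex_k$ also takes tensor products to direct sums.

Both functors commute with direct limits, so that
\begin{align*}
\Prim_k(C)&=\F_2[G]\otimes\Prim_k(H_*(A)),\\
\Ex_k(C)&=\F_2[G]\otimes\Ex_k(H_*(A)).
\end{align*}
The lemma follows, as $H_*(A)$ is finite-dimensional.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:coalgebra}]
We first make a general observation. If $L$ is a free $\F_2[G]$-module of finite rank and $L_0$ is the kernel of a surjective endomorphism of $L$, then $L\cong L\oplus L_0$. Comparing dimensions of coinvariants, we get
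\begin{equation}\label{e:coinvariants}
(L_0)_G=0.
\end{equation}
This holds for every group, although $L_0$ itself may be nonzero.

The reduced coproduct of an element of degree at most $k-1$ involves only degrees at most $k-2$, where $f$ is bijective. Hence an element of $C_{k-1}$ is primitive if and only if its image under $f$ is primitive. So $f$ restricts to a surjective endomorphism of $\Prim_{k-1}(C)$ with kernel $\ker f_{k-1}$. The first assertion follows from Lemma \ref{l:free} and \eqref{e:coinvariants}.

Choose a graded linear right inverse $s$ of $f$ in degrees at most $k-1$. In these degrees, we have
\[
(f\otimes f)\,\delta s=\delta=(f\otimes f)(s\otimes s)\,\delta,
\]
and hence $\delta s=(s\otimes s)\delta$. Thus $s\otimes s$ preserves $S_k(C)$, where it is a right inverse of $f\otimes f$. It follows that $f$ induces surjective endomorphisms of $S_k(C)$ and of $\Ex_k(C)$. Apply the snake lemma to
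\[
0\to\delta(C_k)\to S_k(C)\to\Ex_k(C)\to0.
\]
We find that the cokernel of $f$ on $\delta(C_k)$ is a quotient of its kernel on $\Ex_k(C)$. By Lemma \ref{l:free} and \eqref{e:coinvariants}, this cokernel has no nonzero coinvariants. The exact sequence
\[
0\to\Prim_k(C)\to C_k\to\delta(C_k)\to0
\]
now shows that $(\coker f_k)_G$ is a quotient of $\Prim_k(C)_G$, which has dimension at most $b_k(A)$.
\end{proof}

\section{Surjectivity and reversibility}\label{s:surjectivity}

We first relate gaps to relative homology. A uniformly injective automaton is injective and generically immersive, so the results of Sections \ref{s:domain} and \ref{s:uniform} apply to it.

\begin{lemma}\label{l:homology}
Let $\tau$ and $\tau'$ be uniformly injective algebraic cellular automata, defined over $R_0$, with $\tau(A^G)\subset\tau'(A^G)$. Let $a$ be a constant configuration in $\tau(A^G)$, and put $U=X_a\cap\tau(A^G)$ and $U'=X_a\cap\tau'(A^G)$.
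\begin{enumerate}[\rm (i)]
\item If every gap of $\tau$ of codimension at most $r$ is a gap of $\tau'$, then $H_i(U',U)=0$ for $i\le r$.
\item Suppose that $\tau$ has a gap, and let $k$ be the least codimension of its gaps. If the gaps of codimension $k$ form at least $n$ orbits, then $\dim H_k(X_a,U)_G\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\Omega$ so large that Lemma \ref{l:finite-type} applies to both automata, and let $Y_\Omega\subset Y'_\Omega$ be the corresponding sets of patterns. They are open by Corollary \ref{c:open}. Choose an open semialgebraic neighborhood $O$ of $a$ in $A$ such that $O^\Omega\subset Y_\Omega$. For finite sets $F$ and $E\supset F\Omega^{-1}\Omega$, put
\[
T=A^F\times O^{E\setminus F}\subset A^E\subset X_a.
\]
This is an open subset of $A^E$ containing $A^F$. If $y\in T$ and $g\Omega\cap F=\varnothing$, then $(g^{-1}y)|_\Omega\in O^\Omega$. Thus, on $T$, membership in $U$ or in $U'$ is decided by the finitely many windows $g\Omega$ which meet $F$. All these windows are contained in $E$.

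(i) Let $W$ be an irreducible component of the Zariski closure of $Y'_\Omega\setminus Y_\Omega$. Then $W\cap(Y'_\Omega\setminus Y_\Omega)$ has the same dimension as $W$. Hence $W$ is a gap of $\tau$, by Lemma \ref{l:gap}, and it is not a gap of $\tau'$. It follows that $Y'_\Omega\setminus Y_\Omega$ has codimension greater than $r$.

Therefore $T\cap U$ is obtained from the open set $T\cap U'$ by removing a closed semialgebraic subset of codimension greater than $r$. By (H1), we have $H_i(T\cap U',T\cap U)=0$ for $i\le r$. Every class in $H_i(U',U)$ comes from such a pair, which proves (i).

(ii) Let $\cS$ be a nonempty union of finitely many orbits of gaps of codimension $k$. The linear form $I_\cS$ on $H_k(X_a,U)$ is $G$-invariant. It suffices to prove that it is nonzero, for then the forms associated with distinct orbits are linearly independent.

Take $W\in\cS$, supported in $F$. Choose $E$ as above, large enough to support all members of $\cS$ which depend on a coordinate in $F$. By Lemma \ref{l:gap}, the irreducible components of the Zariski closure of $A^\Omega\setminus Y_\Omega$ are gaps. Hence $T\setminus U$ is covered by finitely many gaps supported in $E$. Add to this finite list the members of $\cS$ just mentioned.

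All gaps in the list have codimension at least $k$. Those distinct from $W$ therefore meet $W_E$ in sets of smaller dimension. Choose a point of $W_E\cap T$ which lies on none of them and near which $W_E$ is a submanifold of codimension $k$. Through this point, take a small transverse $k$-disc along which only the coordinates in $F$ vary. Its boundary lies in $U$. On this disc, $\theta_W$ takes the value $1$, while the classes of all other members of $\cS$ vanish. Thus $I_\cS\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (c) implies (b). Conditions (a) and (b) are equivalent by Lemma \ref{l:immersive}.(iii) and Corollary \ref{c:uniform}. Assume (b). By Lemma \ref{l:finite-type} and Corollary \ref{c:open}, it only remains to prove that $\tau$ is surjective.

Suppose that it is not. Then $Y_{MN}\ne A^{MN}$ by Lemma \ref{l:finite-type}, so $\tau$ has a gap by Lemma \ref{l:gap}. Let $k$ be the least codimension of a gap of $\tau$. We have $k\ge2$ by Proposition \ref{p:no-walls}. Lemma \ref{l:homology}, applied with $\tau'=\Id$, shows that for every constant configuration $a\in\tau(A^G)$,
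\begin{equation}\label{e:first}
H_i(X_a,X_a\cap\tau(A^G))\text{ is zero for }i<k\text{ and nonzero for }i=k.
\end{equation}

Fix $n>b_k(A)$ and a constant configuration $a_0$, and put $a_j=\tau^j(a_0)$. Consider the decreasing sequence
\[
V_j=X_{a_n}\cap\tau^j(A^G)\qquad(0\le j\le n).
\]
Each $\tau^j$ is uniformly injective. By Lemma \ref{l:finite-type} and Corollary \ref{c:open}, it maps $X_{a_{n-j}}$ bijectively onto $V_j$, and the inverse is given by a continuous local map. Hence, for $j<n$, it identifies the homology of the pair $(X_{a_{n-j}},X_{a_{n-j}}\cap\tau(A^G))$ with that of $(V_j,V_{j+1})$. By \eqref{e:first},
\begin{equation}\label{e:steps}
H_i(V_j,V_{j+1})\text{ is zero for }i<k\text{ and nonzero for }i=k.
\end{equation}

The exact sequences of triples now give $H_i(V_0,V_n)=0$ for $i<k$. By Lemma \ref{l:homology}.(ii), $\tau^n$ has no gap of codimension less than $k$. On the other hand, \eqref{e:steps} and Lemma \ref{l:homology}.(i) provide, for each $j<n$, a gap of $\tau^{j+1}$ of codimension at most $k$ which is not a gap of $\tau^j$. These are gaps of $\tau^n$, so they have codimension exactly $k$, and they lie in $n$ distinct orbits. Applying Lemma \ref{l:homology}.(ii) again, we get
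\begin{equation}\label{e:lower}
\dim H_k(V_0,V_n)_G\ge n.
\end{equation}

Finally, let $f\colon C\to C$ be the morphism induced by $\tau^n\colon X_{a_0}\to X_{a_n}$. It is identified with the map $H_*(V_n)\to H_*(V_0)$. By the exact sequence of the pair, $f$ is bijective in degrees at most $k-2$ and surjective in degree $k-1$, and there is an exact sequence of $\F_2[G]$-modules
\[
0\to\coker f_k\to H_k(V_0,V_n)\to\ker f_{k-1}\to0.
\]
Proposition \ref{p:coalgebra} gives $\dim H_k(V_0,V_n)_G\le b_k(A)<n$. This contradicts \eqref{e:lower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:quadratic}]
In case (i), $\tau$ is generically immersive by Lemma \ref{l:immersive}.(ii), and Theorem \ref{t:main} applies. In case (ii), we have
\[
\tau(x+v)-\tau(x-v)=2\,d\tau_x(v)
\]
for all $x,v\in(\R^d)^G$. The injectivity of $\tau$ thus implies that of every $d\tau_x$, and we are in case (i).
\end{proof}

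\begin{proof}[Proof of Theorem \ref{t:saturated}]
As before, we may assume that $G$ is countable. Consider the conditions
\[
x(g),x'(g)\in A,\quad\tau(x)(g)=\tau(x')(g)\quad(g\in G),\qquad x(1_G)\ne x'(1_G).
\]
They form a countable set of first-order formulas in countably many variables, with no common solution in $K$. By $\aleph_1$-saturation, finitely many of them already have no common solution. Hence $\tau$ satisfies \eqref{e:uniform} for some $N$.

Fix $M$, $N$, and the number and degrees of the polynomials used to define $A$ and $\mu$, those for $A$ being chosen so that (NS) holds. Consider the following conditions on the coefficients of these polynomials:
\begin{itemize}
\item $A$ satisfies (NS) and is semialgebraically connected;
\item the denominators of $\mu$ do not vanish on $A^M$, and $\mu(A^M)\subset A$;
\item \eqref{e:uniform} holds for all $x,x'\in A^{NM}$.
\end{itemize}
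They are first-order conditions; for connectedness, this follows from Hardt's triviality theorem \cite[Section 9.3]{bcr}. By Theorem \ref{t:main}, over $\R$ they imply the surjectivity of $\tau_{MN}$, which is also a first-order condition. By the Tarski--Seidenberg principle, the same implication holds over $K$. Lemma \ref{l:finite-type} then shows that $\tau$ is surjective and reversible.
\end{proof}

\begin{remarks}
(a) A connected smooth complex affine variety is a connected nonsingular real algebraic set. Moreover, injective algebraic cellular automata over $\C$ are uniformly injective, by the saturation argument just given. For such alphabets, Theorem \ref{t:main} therefore removes the assumption of residual finiteness from \cite[Corollary 1.2]{cc}.

(b) Regular maps cannot be replaced by Nash maps in Theorem \ref{t:main}, even when $G$ is trivial. This is shown by the map $t\mapsto t/\sqrt{1+t^2}$ on $\R$, for which the conclusion of Lemma \ref{l:parity} fails.
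\end{remarks}

\begin{questions}
Besides Question (Q2) of \cite{cc}, two problems are left open by our arguments.
\begin{enumerate}[(1)]
\item Is every uniformly injective algebraic cellular automaton surjective when the alphabet is a connected real algebraic set with singularities?
\item Is every injective algebraic cellular automaton over an arbitrary group surjective when the alphabet is a compact connected nonsingular real algebraic set?
\end{enumerate}
\end{questions}

\end{document}
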